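\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Si}{\mathbb S}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathbf K}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title[Cartesian closed categories of sober spaces]
{Cartesian closed categories of sober spaces are $T_1$ or locally compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second de Groot dual of a Hausdorff space is its $k$-modification, and
M.~M.~Kov\'ar proved that the second dual is idempotent on all spaces. This
suggests looking for a convenient category of sober spaces, or of locales,
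which contains both the classical spaces and the domains. We prove that there
is none. Every full cartesian closed category of sober spaces, whatever its
products and function spaces may be, consists of $T_1$ spaces or consists of
locally compact spaces. No full cartesian closed category of locales contains
both the Sierpi\'nski space and the real line. Kov\'ar's theorem fails in this
setting too: the iterated duals of a frame can be pairwise non-isomorphic.
On the other hand, we construct a convenient category of well-filtered spaces,
in which every coherent member is its own second dual.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Definitions and Notation}

Our reference for standard notions and facts is \cite{CLD}. All spaces are
$T_0$. Compactness involves no separation axiom, and a space is \emph{locally
compact} if each point has a base of compact neighborhoods. We write $O(X)$
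for the frame of open sets of $X$ and $\leqslant$ for the specialization order.
The compact saturated sets, including $\varnothing$ and ordered by reverse
inclusion, form the poset $Q(X)$. They generate the closed sets of the
\emph{de Groot dual} $X^d=(X,\tau^d)$ of $(X,\tau)$, whose specialization
order is $\geqslant$. The Sierpi\'nski space is $\Si=\{0,1\}$, with $\{1\}$
open.

A nonempty set $A\subseteq X$ is \emph{irreducible} if any two open sets
meeting $A$ have a common point in $A$. A point $x\in X$ is \emph{generic} for
$A$ if $\cl A=\dn x$, that is, if an open set meets $A$ exactly when it
contains $x$. A space is \emph{sober} if every irreducible set has a generic
point, and $X^s$ denotes the sobrification of $X$. A space is
\emph{well-filtered} if a closed set which meets all members of a filtered
family of compact saturated sets always meets their intersection. Sober spaces
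are well-filtered. A space is \emph{coherent} if $Q(X)$ is closed under binary
intersections.

The Scott topology of a directed complete poset (dcpo) $P$ is $\sigma(P)$, and
$\Sigma P=(P,\sigma(P))$. The open sets of a sober space are Scott open with
respect to $\leqslant$. A space is \emph{core-compact} if $O(X)$ is a
continuous lattice. Sober core-compact spaces are locally compact. The
\emph{Lawson dual} $L^\wedge$ of a frame $L$ is the poset of its nonempty Scott
open filters. The Hofmann--Mislove theorem states that
$O(X)^\wedge\cong Q(X)$ for sober $X$.

We identify sober spaces with spatial locales. The space of points $|X|$ of a
locale $X$ is always sober; for a space we put $|X|=X$. We use the symbols
$\subseteq$, $\cap$, $\cup$, $\varnothing$ in the frame $O(X)$ of any locale,
and write $x\in u$ if the point $x$ lies in the open $u$.

A \emph{cartesian closed category of spaces} (or \emph{of locales}) is a full
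subcategory of the category of spaces (or of locales) having finite products
and exponentials of its own. They need not be those of the ambient category.
We denote them by $X\otimes Y$ and $Y^X$, and keep $\times$ for the usual
product.

\section{Introduction}

For Hausdorff spaces, $\tau\mapsto\tau^{dd}$ is the $k$-modification
\cite{GSW}, and its fixed points form the familiar cartesian closed category
of $k$-spaces. In answer to a part of Problem~540 of J.~D.~Lawson and
M.~Mislove \cite{LM}, M.~M.~Kov\'ar \cite{Ko} proved that
$\tau^{dd}=\tau^{dddd}$ for every topology. Thus the modification remains
idempotent without separation axioms. The usual setting of non-Hausdorff
duality, however, is that of sober spaces and locales. K.~H.~Hofmann and
Lawson \cite{HL} used duality to define compact generation for sober spaces,
and M.~Escard\'o \cite{Es} did so for Hausdorff locales. This leads to two
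questions.
\begin{itemize}
\item[(1)] Is there a cartesian closed category of sober spaces, or of
locales, which contains the locally compact ones?
\item[(2)] Is the sequence of dualizations still finite when it is formed
among sober spaces, or frames?
\end{itemize}

Cartesian closed categories containing all locally compact spaces exist if
sobriety is given up \cite{ELS}, and the category of locales has a cartesian
closed extension \cite{Hec}. Several particular constructions are known to
conflict with sobriety. Quotients of second countable spaces are not closed
under sobrification \cite{GS}. The product of two sober dcpos need not be sober
in its Scott topology \cite{MXJLZ}, even for complete lattices \cite{He}. The
compact-open topology need not preserve sobriety \cite{LL}. Each of these
results excludes one candidate, and leaves open the choice of other objects or
of other topologies on products and function spaces. Results about all
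cartesian closed subcategories, such as \cite{JJKLZ} for quasicontinuous
domains, start from a class of spaces which are already locally compact.

We answer (1) negatively for all candidates at once. If a cartesian closed
category of sober spaces has a single member which is not $T_1$, then all its
members are locally compact and its products are the usual ones
(Corollary~\ref{dich}). Such a category cannot contain the real line, the unit
interval or the Cantor set, even if non-spatial locales are admitted
(Corollary~\ref{nogo}). In Section~3 we answer (2) negatively, starting from a
countable space with $\tau^d=\tau$. In Section~4 we show that (1) has a positive
answer when sobriety is weakened to well-filteredness.

\section{Main Results}

In Lemmas \ref{basic} and \ref{key}, $\C$ is a cartesian closed category of
spaces or of locales which contains $\Si$. Its terminal object $T$ has a point,
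because there is a map $\Si\to T$. The corresponding constant map $T\to T$ must
be the identity, so $T$ is the one-point space. Hence the points of
$X\otimes Y$ are the pairs of points, and the points of
$$X^*=\Si^X$$
are the elements of $O(X)$. Any map composed of morphisms and constants is a
morphism, and so is continuous on points.

\begin{lemma}\label{basic}
Let $X,Y\in\C$.
\begin{itemize}
\item[(i)] The specialization order of $|X\otimes Y|$ is coordinatewise.
\item[(ii)] The set $N(X)=\{(x,u):x\notin u\}$ is closed in $|X\otimes X^*|$.
There is a morphism $x\mapsto\hat x$ from $X$ to $X^{**}$ such that
$u\in\hat x$ if and only if $x\in u$.
\item[(iii)] The operations $\cap$ and $\cup$ of $O(X)$ are given by morphisms
$X^*\otimes X^*\to X^*$.
\item[(iv)] If $u\subseteq v$ in $O(X)$, then $u\leqslant v$ in $|X^*|$.
\end{itemize}
\end{lemma}

\begin{proof}
The projections and the maps $x\mapsto(x,y)$, $y\mapsto(x,y)$ are continuous,
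hence monotone. This gives (i). For (ii) use the evaluation morphism
$X\otimes X^*\to\Si$ and its transpose. Since $\C$ is full, every open of an
object is a morphism to $\Si$. The two evaluations give two opens of
$X^*\otimes X^*\otimes X$, and transposing their intersection and their union
gives (iii). Finally, if $u\subseteq v$, the open
$$\pi_2^{-1}(u)\cup\bigl(\pi_1^{-1}(\{1\})\cap\pi_2^{-1}(v)\bigr)$$
of $\Si\otimes X$ transposes to a morphism $\Si\to X^*$ with $0\mapsto u$ and
$1\mapsto v$.
\end{proof}

For points $a,b$ of a space, write $a\sim b$ if every neighborhood of $a$
meets every neighborhood of $b$.

\begin{lemma}\label{monoid}
Let $A$ be a monoid with unit $e$ and with a topology in which multiplication
is separately continuous. If $A$ is generated by elements $a$ with $a\sim e$,
then $A$ is irreducible.
\end{lemma}

\begin{proof}
Let $a\sim b$ and $a'\sim b'$, and take open sets $W\ni aa'$ and $W'\ni bb'$.
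Since $a\sim b$, there is $c$ with $ca'\in W$ and $cb'\in W'$. Since
$a'\sim b'$, there is then $c'$ with $cc'\in W\cap W'$. Thus $aa'\sim bb'$. It
follows that $a\sim e$ for all $a\in A$, and then that $a=ae\sim eb=b$ for all
$a,b\in A$.
\end{proof}

The next lemma is the main step. As in the counterexamples of
\cite{MXLZ,MXJLZ}, we find an irreducible subset of a product whose closure
misses its supremum. Here the set is produced from an arbitrary object by the
cartesian closed structure alone.

\begin{lemma}\label{key}
Let $X\in\C$ and suppose that $|X^{**}\otimes X^{***}|$ is sober. Then $N(X)$ is
closed in the topological product $|X|\times|X^*|$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $x_0\in u_0$ such that
\begin{equation}\label{bad}
\begin{array}{c}
\text{for all neighborhoods $U$ of $x_0$ and $\mathcal V$ of $u_0$}\\
\text{there are $x\in U$ and $v\in\mathcal V$ with $x\notin v$.}
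\end{array}\tag{$*$}
\end{equation}
The letters $u,v$ will denote points of $X^*$, the letter $\varphi$ points of
$X^{**}$, and $\Psi$ points of $X^{***}$. On $Z=|X^{**}\otimes X^{***}|$ define
$$(\varphi,\Psi)(\varphi',\Psi')=(\varphi\cap\varphi',\Psi\cup\Psi').$$
This multiplication is associative, and it is separately continuous by
Lemma~\ref{basic}(iii). The closed set $N(X^{**})\subseteq Z$ is closed under
multiplication. Indeed, if $\varphi\notin\Psi$ and $\varphi'\notin\Psi'$, then
$\varphi\cap\varphi'$ lies in neither $\Psi$ nor $\Psi'$, by
Lemma~\ref{basic}(iv).

Put $\varphi_0=\hat x_0$ and $e=(\varphi_0,\varnothing)$, and consider the
continuous map
$$h:|X^*\otimes X^{**}|\to Z,\qquad
h(u,\varphi)=(\varphi\cap\varphi_0,\hat u).$$
Let
$$P=\{(u,\varphi): u\subseteq u_0\text{ and }u\notin\varphi\},$$
and let $A$ be the subspace of $Z$ consisting of $e$ and all finite products of
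elements of $h(P)$. It is a monoid with unit $e$. If $(u,\varphi)\in P$, then
$u\notin\varphi\cap\varphi_0$, that is, $\varphi\cap\varphi_0\notin\hat u$.
Hence $h(P)\cup\{e\}\subseteq N(X^{**})$, and so $A\subseteq N(X^{**})$.

We claim that $h(p)\sim e$ in $A$ for every $p=(u,\varphi)\in P$. Take open
subsets $W\ni h(p)$ and $W'\ni e$ of $Z$. The sets
\begin{align*}
\mathcal V&=\{v: h(u\cap v,\varphi)\in W\},\\
U&=\{x: ((\varphi\cup\hat x)\cap\varphi_0,\varnothing)\in W'\}
\end{align*}
are open. We have $u_0\in\mathcal V$ because $u\cap u_0=u$, and $x_0\in U$
because $(\varphi\cup\varphi_0)\cap\varphi_0=\varphi_0$. By \eqref{bad}, choose
$x\in U$ and $v\in\mathcal V$ with $x\notin v$, and put
$$p'=(u\cap v,\ \varphi\cup\hat x).$$
Now $u\cap v\notin\varphi$ since $u\notin\varphi$, and $u\cap v\notin\hat x$
since $x\notin v$. So $p'\in P$. By Lemma~\ref{basic}(i) and (iv), the point
$h(p')$ lies above both
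$$h(u\cap v,\varphi)\in W\quad\text{and}\quad
((\varphi\cup\hat x)\cap\varphi_0,\varnothing)\in W'.$$
Thus $h(p')\in A\cap W\cap W'$, which proves the claim.

By Lemma~\ref{monoid}, $A$ is irreducible. So it has a generic point $z\in Z$,
and $z\in N(X^{**})$. The set $A$ contains $(\varphi_0,\varnothing)$ and
$h(u_0,\varnothing)=(\varnothing,\hat u_0)$. The order being coordinatewise, we
get $(\varphi_0,\hat u_0)\leqslant z$, and therefore
$(\varphi_0,\hat u_0)\in N(X^{**})$. This says that $\hat x_0\notin\hat u_0$.
Equivalently $u_0\notin\hat x_0$, that is, $x_0\notin u_0$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\C$ be a cartesian closed category of locales having a member whose space
of points is not $T_1$. Then:
\begin{itemize}
\item[(i)] $|X\otimes Y|$ is the topological product $|X|\times|Y|$ for all
$X,Y\in\C$;
\item[(ii)] every spatial member of $\C$ is locally compact;
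\item[(iii)] neither $[0,1]$ nor the convergent sequence
$\{0\}\cup\{1/k:k\geq1\}$ is a retract of a member of $\C$.
\end{itemize}
\end{theorem}

\begin{proof}
Idempotent maps of locales split. Hence the retracts of members of $\C$ again
form a cartesian closed category: products and exponentials of retracts are
obtained by splitting the induced idempotents, and those of the old objects are
unchanged. So we may assume that $\C$ is closed under retracts. Two points
$a<b$ of a locale, together with an open containing $b$ but not $a$, exhibit
$\Si$ as its retract. Thus $\Si\in\C$. Spaces of points are sober, so
Lemma~\ref{key} applies to every object.

(i) The projections of $|X\otimes Y|$ are continuous. Conversely, let $w$ be an
open of $X\otimes Y$, with transpose $g:Y\to X^*$. Then $(x,y)\in w$ if and only
if $(x,g(y))\notin N(X)$. By Lemma~\ref{key} this condition defines an open
subset of $|X|\times|Y|$.

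(ii) Let $X$ be spatial. Evaluation at each point of $X$ is continuous on
$|X^*|$. With Lemma~\ref{basic}(iv), this shows that the specialization order
of $|X^*|$ is inclusion. As $|X^*|$ is sober, its open sets are Scott open in
$O(X)$. Let $x\in u$. Lemma~\ref{key} gives open sets $U\ni x$ and
$\mathcal V\ni u$ with $U\subseteq v$ for all $v\in\mathcal V$. Every directed
open cover of $u$ has a member in $\mathcal V$, and that member contains $U$.
So $U$ is way below $u$. Hence $X$ is core-compact and, being sober, locally
compact.

(iii) Suppose that one of the two spaces, say $M$, belongs to $\C$, and let
$X=M^M$. Since $M$ is locally compact, $M\times M$ is also the product of
locales. Pull the open set $\{(a,b):|a-b|<1/k\}$ back along
$$M\otimes X\to M\times M,\qquad (t,f)\mapsto(f(t),f(0)),$$
and transpose. We obtain a morphism $g_k:M\to X^*$ such that
$$f\in g_k(t)\iff |f(t)-f(0)|<1/k.$$
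For $t=0$ the map $X\to M\times M$ factors through the diagonal, so $g_k(0)$ is
the top element of $O(X)$. By Lemma~\ref{key} there are a neighborhood $U$ of
the zero function and a neighborhood $\mathcal V$ of the top element such that
$f\in v$ whenever $f\in U$ and $v\in\mathcal V$. Choose $t_k\in M$ with
$0<t_k\leq1/k$ and $g_k(t_k)\in\mathcal V$. Then
$$|f(t_k)-f(0)|<1/k\quad\text{for all $f\in U$ and all $k$.}$$
There is a continuous $H:M\times M\to M$ with $H(0,t)=H(s,0)=0$ for all $s,t$ and
$H(1/k,t_k)=1/k$ for all $k$. For the interval this follows from Tietze's
theorem; for the sequence put $H=0$ at all remaining points. The composite
$M\otimes M\to M\times M\to M$ transposes to a morphism $M\to X$ taking $0$ to
the zero function. Hence $H(1/k,\cdot)\in U$ for large $k$, contrary to the
last inequality.
\end{proof}

The passage in (ii) from an open membership relation to core-compactness is
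classical; see \cite{DK} and \cite[Section II-4]{CLD}. There the openness comes
from assuming the usual product, whereas here it is forced by sobriety.

\begin{corollary}\label{dich}
A cartesian closed category of sober spaces consists of $T_1$ spaces, or else
it consists of locally compact spaces and has the usual finite products.
\end{corollary}

\begin{corollary}\label{nogo}
A cartesian closed category of locales which contains $\Si$ contains neither
the Cantor set nor any Tychonoff space in which there is an arc. In particular,
no cartesian closed category of locales contains all locally compact sober
spaces.
\end{corollary}

\begin{proof}
The Cantor set retracts onto a convergent sequence, and a Tychonoff space
retracts onto each of its arcs.
\end{proof}

\begin{corollary}
A dcpo $P$ is core-compact in its Scott topology if and only if the frame
$\sigma(\sigma(P))\times\sigma(\sigma(\sigma(P)))$ is sober in its Scott
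topology. Every cartesian closed category of sober dcpos consists of locally
compact dcpos.
\end{corollary}

\begin{proof}
The Scott spaces of dcpos form a cartesian closed category of spaces, with
$\Sigma P\otimes\Sigma P'=\Sigma(P\times P')$ and
$(\Sigma P)^*=\Sigma\sigma(P)$. If the frame is sober, Lemma~\ref{key} and the
argument for Theorem~\ref{main}(ii) show that $\Sigma P$ is core-compact.
Conversely, if $\sigma(P)$ is continuous, then so is the frame, which is
therefore sober. The last statement follows from Corollary~\ref{dich}, since
$T_1$ Scott spaces are discrete.
\end{proof}

Our argument works with points, and it does not settle the following.

\begin{question}
Under the hypothesis of Theorem~\ref{main}, must every member of $\C$ be
spatial?
\end{question}

\section{Dualizations of Sober Spaces}

The dual of a sober space need not be sober (compare \cite{WX}), so the
operation to be iterated is $Y\mapsto(Y^d)^s$. Its pointfree counterpart is the
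Lawson dual. In our example the two agree at every step. A countable compact
irreducible space with unique sequential limits was constructed by
E.~K.~van Douwen \cite{vD}. We need such a space in which all the irreducible
closed sets are known.

\begin{lemma}\label{E}
There is a countably infinite $T_1$ space $E$ whose closed sets are exactly its
compact sets, and whose only irreducible closed sets are $E$ and the
singletons.
\end{lemma}

\begin{proof}
Let $T=2^{<\omega}$ be the binary tree and $E=T\cup\{\infty\}$. We regard a
branch $r\in2^\omega$ also as a subset of $T$. By the usual construction of
Bernstein sets, there is a map $\ell:2^\omega\to T$ which takes every value on
every nonempty perfect set. Call $D\subseteq T$ \emph{basic} if it is an
infinite chain or an infinite antichain. Put $\lim D=\ell(r)$ if $D$ is a chain
in the branch $r$, and $\lim D=\infty$ if $D$ is an antichain. Declare
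$C\subseteq E$ closed if it contains the limit of each of its basic subsets. An
infinite subset of a basic set is basic and has the same limit. Therefore we
obtain a $T_1$ topology, in which each basic set $D$ converges to $\lim D$ and
$D\cup\{\lim D\}$ is closed.

By Ramsey's theorem every infinite set contains a basic set. So the countable
space $E$ is compact. If $K$ is compact and $D\subseteq K$ is basic, the closed
sets $(D\smallsetminus F)\cup\{\lim D\}$, with $F$ finite, form a filtered
family and meet $K$. Hence $\lim D\in K$. Thus compact sets are closed.

For closed $C$, let $B(C)$ be the set of branches having infinite intersection
with $C$. This is a $G_\delta$ subset of $2^\omega$. If it is uncountable, it
contains a nonempty perfect set, so $T\subseteq C$ and then $C=E$. Since
$B(C\cup C')=B(C)\cup B(C')$, the space $E$ is not a union of two proper closed
sets, so it is irreducible.

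Let $C\neq E$ be closed and let $a,b\in C\cap T$ be distinct. The set $B(C)$ is
countable and distinct branches have finite intersection. So we can choose
pairwise disjoint sets $D_r$, $r\in B(C)$, such that $D_r$ is a cofinite subset
of $C\cap r$ and misses $a$ and $b$. Define a partial map $\pi$ by
$\pi(t)=\ell(r)$ for $t\in D_r$. Let $U_a$ consist of those $t\in C\cap T$ for
which $\pi^n(t)=a$ for some $n\geq0$, and define $U_b$ likewise. These sets are
disjoint, because $\pi$ is undefined at $a$ and $b$.

The set $C\smallsetminus U_a$ is closed. Indeed, let $D$ be a basic subset of
it, so that $\lim D\in C$. If $D$ is an antichain, then
$\lim D=\infty\notin U_a$. If $D\subseteq r$, then $D$ meets $D_r$, and hence
$\ell(r)\notin U_a$. The same holds for $b$. So $U_a$ and $U_b$ are disjoint
nonempty open subsets of $C$, and $C$ is not irreducible. Consequently a proper
irreducible closed set is finite, and so is a singleton.
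\end{proof}

\begin{theorem}
Let $Y_0=E^s$ and $Y_{k+1}=(Y_k^d)^s$. The spaces $Y_k$ are countable and
pairwise non-homeomorphic, and $O(Y_{k+1})\cong O(Y_k)^\wedge$. Thus, although
$E^d=E$, the iterated Lawson duals of $O(E)$ are pairwise non-isomorphic
spatial frames.
\end{theorem}

\begin{proof}
By Lemma~\ref{E}, $E^s=E\cup\{\xi\}$, where $\xi$ lies above all points of $E$.
Let $Y_{m,n}$ consist of $E^s$, a chain of $m$ new points above it, and a chain
of $n$ new points below it. Its open sets are the upper sets with open trace on
$E^s$. This space is sober. Indeed, an irreducible closed set either has a
greatest element in one of the two chains, or is the closure of an irreducible
subset of $E^s$. Its frame is the lattice $L_{m,n}$ obtained from $O(E)$ by
adding a chain of $m$ elements below and a chain of $n$ elements above.

For $K\subseteq E$, the set $K\cup\up\xi$ is compact if and only if $K$ is
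compact, that is, closed in $E$. So the members of $Q(Y_{m,n})$, from the
largest set to the smallest, are:
\begin{itemize}
\item the $n$ sets $\up y$ with $y$ in the lower chain;
\item the sets $K\cup\up\xi$ with $K$ closed in $E$;
\item the $m$ sets $\up y$ with $y$ in the upper chain, and $\varnothing$.
\end{itemize}
Hence $Q(Y_{m,n})\cong L_{n,m+1}$. This family contains the whole space and is
closed under intersections and finite unions. So it is the family of all closed
sets of $Y_{m,n}^d$, and
$$O(Y_{m,n})^\wedge\cong Q(Y_{m,n})\cong O(Y_{m,n}^d)\cong O(Y_{n,m+1}).$$
In particular $(Y_{m,n}^d)^s\cong Y_{n,m+1}$. By induction, $Y_k\cong Y_{m,n}$
for some $m,n$ with $m+n=k$. Exactly $k+1$ points of this space are comparable
with all its points, which distinguishes the spaces $Y_k$. As they are sober,
it also distinguishes their frames.
\end{proof}

\section{A Convenient Category of Well-Filtered Spaces}

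Let $[X,Y]$ be the set of continuous maps with the Isbell topology, the
coarsest one for which all the maps $f\mapsto f^{-1}(V)\in\Sigma O(X)$,
$V\in O(Y)$, are continuous. We use three known facts.
\begin{itemize}
\item[(F1)] Well-filtered spaces are reflective among $T_0$ spaces, and hence
closed under limits \cite{WXXZ,SXXZ}.
\item[(F2)] The Scott space of a complete lattice is well-filtered \cite{XL}.
\item[(F3)] If $D$ is locally compact, the continuous maps $D\times X\to Y$
correspond by transposition to the continuous maps $X\to[D,Y]$
\cite[Section II-4]{CLD}.
\end{itemize}

A \emph{nest} is a nonempty family of nonempty compact sets which is filtered
under inclusion. It \emph{converges} to $x$ if every neighborhood of $x$
contains a member. A set $A$ is a \emph{Rudin set} if there is a nest of subsets
of $A$ such that every open set meeting $A$ contains a member. Rudin sets are
irreducible, and their continuous images are Rudin sets. Note that $x$ is
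generic for an irreducible set $A$ as soon as each member of some subbase meets
$A$ exactly when it contains $x$. The two parts of the next lemma are known, see
\cite{SXXZ} and \cite{BZX}; we include proofs adapted to our definitions.

\begin{lemma}\label{rudin}
{\rm(i)} A space is well-filtered if and only if each of its Rudin sets has a
generic point.
{\rm(ii)} If $Y$ is well-filtered, so is $[X,Y]$.
\end{lemma}

\begin{proof}
(i) Let $A$ be a Rudin set with nest $\mathcal K$ in a well-filtered space. Some
$x\in\cl A$ lies in $\up K$ for all $K\in\mathcal K$. Every open set meeting $A$
contains one of these sets, so $x$ is generic. Conversely, let a closed set $F$
meet all members $K$ of a filtered family of compact saturated sets. By
compactness and Zorn's lemma there is a minimal closed $A\subseteq F$ with this
property. By minimality, the sets $K\cap A$ witness that $A$ is a Rudin set. So
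$A=\dn x$ for some $x\in F$, and $x$ lies in every $K$.

(ii) Let $A\subseteq[X,Y]$ be a Rudin set. Evaluation at $x$ is continuous, so
$\{g(x):g\in A\}$ has a generic point $f(x)$. For open $V$ we get
$f^{-1}(V)=\bigcup_{g\in A}g^{-1}(V)$, so $f$ is continuous. By (F2), the Rudin
set $\{g^{-1}(V):g\in A\}$ has a generic point in $\Sigma O(X)$, which must be
its supremum $f^{-1}(V)$. Hence $f$ is generic for $A$.
\end{proof}

We follow the method of probes of \cite{ELS}, but refine a topology only as far
as well-filteredness allows.

\begin{definition}
A \emph{probe} of a space is a continuous map into it from a locally compact
sober space. A topology on a well-filtered space $X$ is \emph{admissible} if it
is well-filtered, is finer than the given one, and keeps all probes continuous.
Let $\kappa X$ be $X$ with the join of all admissible topologies. Let $\K$ be
the category of well-filtered spaces with $\kappa X=X$.
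\end{definition}

The space $\kappa X$ is the wide pullback of the admissible refinements over
$X$. So its topology is admissible by (F1). It has the same probes as $X$,
whence $\kappa X\in\K$.

\begin{lemma}\label{lift}
Let $X\in\K$ and let $i:Y'\to Y$ be a continuous injection of well-filtered
spaces. A function $f:X\to Y'$ is continuous provided that $if$ is continuous
and $fp$ is continuous for every probe $p$ of $X$.
\end{lemma}

\begin{proof}
The graph of $f$ in $X\times Y'$ is the pullback of $i$ along $if$, so it is
well-filtered. Its topology, transferred to $X$, is admissible and makes $f$
continuous.
\end{proof}

Taking $Y'=\kappa Y$, we see that $\kappa$ is a coreflection of the
well-filtered spaces onto $\K$. Therefore $\K$ is complete and cocomplete, and
its binary products are the spaces $\kappa(Z\times X)$.

\begin{lemma}\label{nest}
Let $X$ be well-filtered and $W\subseteq X$. If every nest converging to a point
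of $W$ has a member contained in $W$, then $W$ is open in $\kappa X$.
\end{lemma}

\begin{proof}
The nest $\{\{y\}\}$ converges to each $x\leqslant y$, so $W$ is an upper set.
We show that the topology generated by $O(X)$ and $W$ is admissible. If $p$ is
a probe and $p(d)\in W$, the images of the compact neighborhoods of $d$ form a
nest converging to $p(d)$. Hence $p^{-1}(W)$ is open.

Let $A$ be a Rudin set for the new topology, with nest $\mathcal K$. It has a
generic point $x$ in $X$, and $\mathcal K$ converges to $x$ in $X$. If $x\in W$,
then $W$ contains a member of $\mathcal K$ and so meets $A$. If $W$ meets
$A\subseteq\dn x$, then $x\in W$. So $x$ is generic in the new topology as well,
and Lemma~\ref{rudin}(i) applies.
\end{proof}

\begin{lemma}\label{prod}
Let $Z,X\in\K$. A set $W\subseteq Z\times X$ is open in $\kappa(Z\times X)$ if
and only if $z\mapsto W_z=\{x:(z,x)\in W\}$ is a continuous map from $Z$ to
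$\Sigma O(X)$.
\end{lemma}

\begin{proof}
Suppose the map is continuous, and let a nest converge to $(z,x)\in W$. It has a
member $K$ with $\pi_2(K)\subseteq W_z$. As $\pi_2(K)$ is compact, the set
$U=\{z':\pi_2(K)\subseteq W_{z'}\}$ is an open neighborhood of $z$. Some member
$K'\subseteq K$ satisfies $\pi_1(K')\subseteq U$, and then $K'\subseteq W$. By
Lemma~\ref{nest}, $W$ is open in $\kappa(Z\times X)$.

For the converse we first show that $D\times X\in\K$ for every locally compact
sober $D$. Each map $d\mapsto(d,x)$ is a probe, so $f(x)(d)=(d,x)$ defines a
function $f:X\to[D,\kappa(D\times X)]$. By (F3), its composite with the
continuous injection into $[D,D\times X]$ is continuous. If $p$ is a probe of
$X$, then $1_D\times p$ is a probe of $D\times X$, so $fp$ is continuous by
(F3). By Lemmas \ref{rudin}(ii) and \ref{lift}, $f$ is continuous. So the
identity $D\times X\to\kappa(D\times X)$ is continuous, as required.

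Now let $W$ be open in $\kappa(Z\times X)$. By the coreflection, all sections of
$W$ in both directions are open. Thus $g(z)=W_z$ takes values in $O(X)$, and $g$
becomes continuous when composed with the continuous injection of
$\Sigma O(X)$ into the Tychonoff power $\prod_{x\in X}\Si$. By Lemma~\ref{lift}
it remains to check that $gp$ is continuous for each probe $p:D\to Z$. Since
$D\times X\in\K$, the set $W'=(p\times1_X)^{-1}(W)$ is open in $D\times X$. So
$gp(d)$ is the directed union of the open sets $V$ such that
$U\times V\subseteq W'$ for some neighborhood $U$ of $d$. A Scott open set
containing $gp(d)$ contains one such $V$, and hence contains $gp(d')$ for all
$d'$ in the corresponding $U$.
\end{proof}

\begin{theorem}
The category $\K$ is complete, cocomplete and cartesian closed. Moreover:
\begin{itemize}
\item[(i)] it contains all locally compact sober spaces and all well-filtered
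Scott spaces of dcpos;
\item[(ii)] its Hausdorff members are exactly the Hausdorff $k$-spaces;
\item[(iii)] every $(X,\tau)\in\K$ satisfies $\tau^{dd}\subseteq\tau$, with
equality if $X$ is coherent.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Z,X,Y\in\K$. Apply Lemma~\ref{prod} to the preimages of the open subsets of
$Y$. It shows that a function $\kappa(Z\times X)\to Y$ is continuous if and only
if its transpose is a continuous map $Z\to[X,Y]$, or equivalently
$Z\to\kappa[X,Y]$. So $\kappa[X,Y]$ is an exponential.

A well-filtered space belongs to $\K$ if it carries the final topology of its
probes. This is the case for locally compact sober spaces and for Hausdorff
$k$-spaces. It is also the case for $\Sigma P$: use the supremum maps from the
ideal completions of the directed subsets of $P$, which are algebraic dcpos. The
$k$-modification of a Hausdorff space is admissible, because it is Hausdorff and
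every probe locally takes values in a compact set. This proves (i) and (ii).

(iii) Let $F$ be compact and saturated in $X^d$, so that $F=\dn F$ in $X$. Let a
nest $\mathcal K$ converge to $x\notin F$. The sets $\up K$, $K\in\mathcal K$,
form a filtered family of closed subsets of $X^d$. Their intersection lies in
$\up x$ and so misses $F$. Hence one of them misses $F$. By Lemma~\ref{nest},
$F$ is closed in $\kappa X=X$. Thus $\tau^{dd}\subseteq\tau$.

Let $X$ be coherent and $F$ closed in $X$. Take a nonempty subfamily of $Q(X)$
whose finite intersections all meet $F$. These intersections form a filtered
family in $Q(X)$, so the whole intersection meets $F$. Hence $F$ is compact in
$X^d$. It is also saturated there, and so $\tau\subseteq\tau^{dd}$.
\end{proof}

\section{Examples}

We finish by showing that the conclusions of Section~2 cannot be strengthened
in the obvious ways.

\begin{example}
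Both alternatives of Corollary~\ref{dich} are needed. The Hausdorff $k$-spaces
form a cartesian closed category of sober spaces which are not all locally
compact. The Scott spaces of continuous lattices form one whose members are not
all $T_1$.
\end{example}

\begin{example}
The members of the second kind of category need not be domains, and
Theorem~\ref{main}(iii) does not extend to all infinite compact metric spaces.
H.~Cook \cite{Co} constructed a nondegenerate metric continuum $C$ whose only
continuous self-maps are the identity and the constants. Consider the finite
sums of spaces $C^n\times\Sigma L$, where $n\geq0$ and $L$ is a continuous
lattice. This class of locally compact sober spaces contains $\Si$ and $C$, and
it is closed under finite products.

By (F3), it is cartesian closed if it contains $[X,Y]$ along with $X$ and $Y$.
Since $[-,Y]$ turns sums into products, we may take $X=C^n\times\Sigma L$. This
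space is connected, so $[X,-]$ preserves finite sums as well as products, and we
may take $Y=\Sigma L'$ or $Y=C$. The space $[X,\Sigma L']$ is the Scott space of
a continuous lattice \cite[Section II-4]{CLD}. Finally $[\Sigma L,C]\cong C$ and
$[C,C]\cong C+1$. By induction on $n$, the space $[X,C]$ is the sum of $C$ and
$n$ isolated points.
\end{example}

\end{document}
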